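\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\SFib}{SFib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\title{Finiteness of fiberings for manifolds with nonzero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold with $\chi(M)\neq 0$. We prove that only finitely many subgroups of $\pi_1(M)$ occur as the fiber group of a surface bundle structure on $M$, and we bound their number. This extends a theorem of F.E.A. Johnson from dimension $4$ to all dimensions, with no hypothesis on the base. If $M$ is aspherical and $\pi_1(M)$ is residually finite and good, we prove the same finiteness for all fiber bundle structures at once, whatever the fiber and the base.
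\end{abstract}

\section{Introduction}
Let $M$ be a closed connected smooth manifold. A \emph{fibering} of $M$ is a smooth fiber bundle $F\to M\to B$ with connected fiber, and its \emph{fiber group} is
\[
N:=\ker\big(\pi_1(M)\to\pi_1(B)\big).
\]
Let $\Fib(M)$ be the set of all fiber groups. Let $\SFib(M)\subset\Fib(M)$ be the set of those for which $F$ is an orientable surface of genus at least $2$. We count fiberings by their fiber groups, and we do not divide by the automorphisms of $\pi_1(M)$. When $B$ is aspherical, $N$ determines the map $M\to B$ up to homotopy and homotopy equivalence of the base.

The problem we study is whether $M$ can fiber in infinitely many ways. This happens easily when $\chi(M)=0$. For instance, every map $f$ from a surface $S$ to a torus $T$ gives a fibering $(x,y)\mapsto y+f(x)$ of $S\times T$ over $T$. For surface bundles, it happens only when $\chi(M)=0$:

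\begin{thm}[finiteness of surface bundle structures]\label{main1}
Let $M$ be a closed connected $n$-manifold with $\chi(M)\neq0$. Then $\SFib(M)$ is finite. If $M$ is homotopy equivalent to a CW complex with $m$ cells, then
\[
|\SFib(M)|\le 2^{Cm^3},
\]
where $C$ depends only on $n$.
\end{thm}

In dimension $6$ this leads to a statement about all fiberings:

\begin{cor}[fiberings of $6$-manifolds]\label{six}
If $M$ is a closed connected orientable $6$-manifold with $\chi(M)\ne0$, then $\Fib(M)$ is finite.
\end{cor}

The counting of fiberings goes back to Thurston \cite{Thurston}, who showed that a fibered $3$-manifold with $b_1\ge2$ fibers over the circle in infinitely many ways. Johnson \cite{Johnson} proved that $\SFib(M)$ is finite when $M$ is a $4$-manifold whose base surfaces have negative Euler characteristic. Salter \cite{Salter} gave an explicit bound in this case, and constructed $4$-manifolds with arbitrarily many fiberings. Chen \cite{Chen} computed the number of fiberings in several examples.

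The proof in dimension $4$ depends on the base being a surface. A second fiber group maps to a finitely generated normal subgroup of $\pi_1(B)$, and such a subgroup is trivial or has finite index. In higher dimensions $\pi_1(B)$ can be any finitely presented group, and this dichotomy is lost. Theorem \ref{main1} shows that the finiteness persists. We expect that the fiber need not be a surface either:

\begin{conj}\label{conj}
If $M$ is a closed aspherical manifold with $\chi(M)\neq0$, then $\Fib(M)$ is finite.
\end{conj}

Our second theorem proves this under a hypothesis on $\pi_1(M)$ alone. Recall that a group $G$, with profinite completion $\widehat G$, is \emph{good} in the sense of Serre \cite[I.2.6]{Serre} if $H^*(\widehat G;A)\to H^*(G;A)$ is an isomorphism for every finite $G$-module $A$.

\begin{thm}[finiteness of all fiberings]\label{main2}
Let $M$ be a closed aspherical manifold with $\chi(M)\neq0$. If $\pi_1(M)$ is residually finite and good, then $\Fib(M)$ is finite.
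\end{thm}

\begin{rem}
Theorem \ref{main2} applies to every iterated bundle of surfaces of genus at least $2$, in particular to iterated Kodaira fibrations. It also applies when $\pi_1(M)$ is virtually compact special; see \cite{Schreve}. We do not prove Conjecture \ref{conj} in general, and we do not expect the bound in Theorem \ref{main1} to be sharp. By Salter's examples, no bound can depend on $n$ alone.
\end{rem}

In higher dimensions, Church--Farb--Thibault \cite{CFT} bounded from below the genus of the fiber in any surface bundle structure on a given manifold. Finiteness is known for fiberings \emph{over} surfaces, and Delzant \cite{Delzant} proved the analogous statement for K\"ahler groups. We know of no earlier general finiteness theorem that allows bases of dimension greater than $2$.

Both of our theorems rest on a chain condition, Proposition \ref{chain}: closed subgroups of $\widehat{\pi_1(M)}$ generated by fiber groups cannot form long chains. Each step in such a chain shrinks the normalized twisted homology of a finite cover by a definite factor, while $\chi(M)\ne0$ bounds that homology from below. This is in the spirit of L\"uck's vanishing theorems for $L^2$-Betti numbers \cite{Luck}.

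\section{Proof of the finiteness of surface bundle structures}\label{sec2}

Throughout the paper, $M$ is a closed connected $n$-manifold with $\chi(M)\neq0$, homotopy equivalent to a CW complex with $m$ cells, and $G:=\pi_1(M)$. For every fibering we have $\chi(M)=\chi(F)\chi(B)$, so $\chi(F)$ and $\chi(B)$ are nonzero. A \emph{local system} means a local system of finite-dimensional $\F$-vector spaces. Coefficients are in $\F$ unless indicated.

Call a fibering $F\to Y\to B$ \emph{$c$-bounded} if
\[
\dim H_q(F;V)\le c\rk V
\]
for every $q$ and every local system $V$ on $Y$. Note that $c\ge 1$, and that a bundle of genus $g$ surfaces is $2g$-bounded. The pullback $Y'\to B'$ of a $c$-bounded fibering to a connected cover $B'\to B$ of finite degree $e$ is again $c$-bounded. Indeed, pushing a local system forward from $Y'$ to $Y$ multiplies both sides of the inequality by $e$.

Fix $c$ and put $z:=1/(9c)$. For a closed connected manifold $Y$, define
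\[
\beta_k(Y):=\sup_{V\neq0}\frac{\dim H_k(Y;V)}{\rk V},\qquad \beta(Y):=\sum_k\beta_k(Y)z^k,
\]
where $V$ ranges over the local systems on $Y$. The number $\beta_k(Y)$ is at most the number of $k$-cells in any CW model of $Y$. In particular $\beta(Y)$ is finite and $\beta(M)\le m$.

\begin{lem}\label{contract}
Let $F\to Y\to B$ be a $c$-bounded fibering with fiber group $N$. Let $Y'\to Y$ be a connected regular cover of finite degree $e$ such that $N\not\subset\pi_1(Y')$. Then
\[
\beta(Y')\le\tfrac23\,e\,\beta(Y).
\]
\end{lem}
\begin{proof}
We compare both sides with $\beta(B)$. By the choice of $z$ we have $\sum_{q\ge1}cz^q\le\frac18$.

Let $W$ be a local system on $Y'$, and let $V$ be its pushforward to $Y$. Then $\rk V=e\rk W$ and $H_*(Y';W)=H_*(Y;V)$. The stalk of $V$ is a direct sum of $e$ copies of the stalk of $W$. The group $N$ permutes these copies in orbits of size $[N:N\cap\pi_1(Y')]\ge2$. Hence the space of coinvariants $H_0(F;V)=V_N$ has dimension at most $\frac12\rk V$. The Serre spectral sequence $H_p(B;H_q(F;V))\Rightarrow H_{p+q}(Y;V)$ now gives
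\[
\beta_k(Y')\le e\Big(\tfrac12\beta_k(B)+c\sum_{q\ge1}\beta_{k-q}(B)\Big).
\]
Multiplying by $z^k$ and summing, we get $\beta(Y')\le\frac58e\,\beta(B)$.

Next let $W$ be a local system on $B$, and consider the Serre spectral sequence of its pullback to $Y$. The term $E^\infty_{k,0}$ is a quotient of $H_k(Y;W)$. It is obtained from $E^2_{k,0}=H_k(B;W)$ by taking successive kernels of maps to subquotients of $H_{k-q-1}(B;H_q(F)\otimes W)$, for $q\ge1$. Therefore
\[
\beta_k(B)\le\beta_k(Y)+c\sum_{q\ge1}\beta_{k-q-1}(B).
\]
Summing again gives $\beta(B)\le\beta(Y)+\frac1{72}\beta(B)$. The lemma follows because $\frac58\cdot\frac{72}{71}<\frac23$.
\end{proof}

For $N\in\Fib(M)$, let $\overline N$ be the closure of its image in $\widehat G$. For $\A\subset\Fib(M)$, let $L(\A)$ be the closed subgroup of $\widehat G$ generated by the groups $\overline N$ with $N\in\A$. This subgroup is normal, and $L(\emptyset)=1$. Call a sequence $N_1,\dots,N_d$ \emph{independent} if
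\[
\overline N_i\not\subset L(\{N_{i+1},\dots,N_d\})\qquad\text{for }1\le i\le d.
\]
The \emph{height} $h(\A)$ is the supremum of the lengths of the independent sequences in $\A$.

\begin{prop}[chain condition]\label{chain}
Let $\A$ be a set of fiber groups of $c$-bounded fiberings of $M$.
\begin{enumerate}
\item[(1)] We have $h(\A)\le\log_{3/2}\big(m(9c)^n\big)$.
\item[(2)] There is a subset $\A_0\subset\A$ with $h(\A)$ elements such that $L(\A_0)=L(\A)$.
\item[(3)] If $\A'\subset\A$ and $L(\A')\neq L(\A)$, then $h(\A')<h(\A)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N_1,\dots,N_d$ be independent, and write $L_i:=L(\{N_{i+1},\dots,N_d\})$. Since each $L_i$ is closed, there is an open normal subgroup $U$ of $\widehat G$ with $\overline N_i\not\subset L_iU$ for all $i$. Put $G_0:=G$, and for $1\le i\le d$ let $G_i$ be the preimage of $L_iU$ in $G$. These are normal subgroups of finite index, and
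\[
G_0\supset G_1\supset\dots\supset G_d,\qquad N_i\subset G_{i-1},\qquad N_i\not\subset G_i.
\]
Let $M_i$ be the cover of $M$ corresponding to $G_i$. Because $N_i\subset G_{i-1}$, the manifold $M_{i-1}$ is the pullback of the $i$th fibering to a finite cover of its base. So it has a $c$-bounded fibering with fiber group $N_i$. Applying Lemma \ref{contract} to each cover $M_i\to M_{i-1}$ gives
\[
\beta(M_d)\le(2/3)^d\,[G:G_d]\,m.
\]
On the other hand, the trivial local system shows that
\[
\beta(M_d)\ge z^n\dim H_*(M_d)\ge z^n|\chi(M_d)|\ge z^n[G:G_d].
\]
This proves (1).

If an independent sequence in $\A$ does not topologically generate $L(\A)$, it can be lengthened by placing a suitable member of $\A$ in front. Applying this to a longest sequence in $\A$ gives (2). Applying it to a longest sequence in $\A'$ gives (3).
\end{proof}

To use the chain condition, we must distinguish fiber groups in finite quotients. For the rest of this section the fibers are orientable surfaces of genus at least $2$. The kernel of $\pi_1(F)\to G$ is central, hence trivial, so $N\cong\pi_1(F)$.

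We need two standard facts about a nontrivial normal subgroup $K$ of such a surface group. First, its centralizer is trivial. Second, if $K$ is finitely generated, then it has finite index; see \cite{Johnson}. The next lemma uses the localization method of Rosset \cite{Rosset} and Eckmann \cite{Eckmann}.

\begin{lem}\label{abelian}
Let $N,N'\in\SFib(M)$. If the image of $N'$ in $G/N$ is abelian, then $N'\subset N$.
\end{lem}
\begin{proof}
Let $B$ and $B'$ be the two bases. Let $Z$ be the image of $N'$ in $Q:=G/N=\pi_1(B)$. It is a finitely generated abelian normal subgroup. The maps of universal covers $\widetilde M\to\widetilde B$ and $\widetilde M\to\widetilde B'$ are $G$-equivariant and have contractible fibers, so they induce isomorphisms on homology. Since $N'$ acts trivially on $\widetilde B'$, the group $Z$ acts trivially on $H_*(\widetilde B;\mathbb C)$.

Suppose that $Z\ne1$. We define a ring $R$ as follows.
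\begin{itemize}
\item If the torsion subgroup $T$ of $Z$ is nontrivial, let $\varepsilon:=|T|^{-1}\sum_{t\in T}t$. This is a central idempotent of $\mathbb CQ$, and we put $R:=(1-\varepsilon)\mathbb CQ$. The coefficient of the identity element defines a trace on $R$ that is nonzero on its unit. So finitely generated free $R$-modules have a well-defined rank.
\item If $Z$ is torsion-free, let $R$ be the Ore localization of $\mathbb CQ$ at $\mathbb CZ\setminus\{0\}$. Rosset \cite{Rosset} proved that this localization exists, and that its finitely generated free modules have a well-defined rank.
\end{itemize}
In both cases the functor $R\otimes_{\mathbb CQ}-$ is exact and kills every module on which $Z$ acts trivially. Thus $R\otimes_{\mathbb CQ}C_*(\widetilde B;\mathbb C)$ is a bounded exact complex of finitely generated free $R$-modules. Its even and odd parts are then isomorphic, so $\chi(B)=0$. This is a contradiction.
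\end{proof}

\begin{thm}[Paris \cite{Paris}]\label{paris}
Let $\pi$ be the fundamental group of a closed orientable surface, and let $p$ be a prime. The kernel of the action of $\Out(\pi)$ on $H_1(\pi;\mathbb F_p)$ is residually a finite $p$-group.
\end{thm}

\begin{lem}\label{separate}
Let $N\neq N'$ be members of $\SFib(M)$ of the same genus. Let $G'\le G$ be a subgroup that contains both and acts trivially on $H_1(N)$ and on $H_1(N')$. Then some homomorphism from $G'$ to a finite $2$-group is trivial on $N$ and nontrivial on $N'$.
\end{lem}
\begin{proof}
There are three cases.
\begin{itemize}
\item Case 1: $N'$ has nontrivial image in $\Out(N)$. The homomorphism $G'\to\Out(N)$ is trivial on $N$, and its image is residually a finite $2$-group by Theorem \ref{paris}. This gives the conclusion.

\item Case 2: $N\cap N'=1$. Then $N$ and $N'$ commute. Choose a characteristic subgroup of $N'$ whose quotient $P$ is a nonabelian finite $2$-group. For example, intersect the kernels of all homomorphisms to the dihedral group of order $8$. The group $G'$ acts trivially on $H_1(P)$, so its image in $\Aut(P)$ is a $2$-group. The image of $N$ is trivial, and the image of $N'$ is the nontrivial group of inner automorphisms.

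\item Case 3: $N'$ has trivial image in $\Out(N)$, and $K:=N\cap N'\neq1$. We show that this case does not occur. Let $C_N$ be the centralizer of $N$ in $G$, so that $N'\subset NC_N$. Any $\gamma\in C_N$ centralizes the normal subgroup $K$. Hence, for $x\in N'$, the commutator $[\gamma,x]$ is an element of $N'$ that centralizes $K$, and so it is trivial. Thus $C_N$ centralizes $N'$.

Write $x\in N'$ as $x=y\delta$ with $y\in N$ and $\delta\in C_N$. Since $C_N$ commutes with $x$ and with $y$, the element $\delta$ is central in $C_N$. So the image of $N'$ in $G/N$ is abelian, and $N'\subset N$ by Lemma \ref{abelian}. Now $N'$ has finite index in $N$ and has the same genus, which forces $N'=N$.\qedhere
\end{itemize}
\end{proof}

The count of surface bundle structures is now an induction on height.

\begin{proof}[Proof of Theorem \ref{main1}]
The genus $g$ of a fiber satisfies $2g-2\le|\chi(M)|\le m$. Fix $g$. For each $N\in\SFib(M)$ of genus $g$, choose a basis of $H_1(N)$. Conjugation then gives a representation $\rho_N:G\to\mathrm{GL}_{2g}(\F)$. Since $G$ is generated by $m$ elements, there are at most $2^{4g^2m}$ such representations. Fix one of them, $\rho$, and put
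\[
\A_\rho:=\{N:\rho_N=\rho\},\qquad G':=\ker\rho.
\]
Each $N$ acts trivially on its own homology, so $G'$ contains every member of $\A_\rho$.

We claim that every $\A\subset\A_\rho$ of height $h$ satisfies
\begin{equation}\label{count}
|\A|\le 2^{2gh^2}.
\end{equation}
We argue by induction on $h$, and we may assume that $|\A|\ge2$. Given $N\in\A$, pick $N'\in\A$ different from $N$. Lemma \ref{separate} gives a homomorphism from $G'$ to a finite $2$-group that kills $N$ but not $N'$. Since $G'$ has finite index in $G$, this homomorphism extends continuously to the closure of $G'$ in $\widehat G$, which contains $L(\A)$. The image of $L(\A)$ is a nontrivial finite $2$-group. Therefore there is a continuous surjection
\[
\phi:L(\A)\to\Z/2\qquad\text{with}\qquad\phi(\overline N)=0.
\]
In particular $h\ge1$.

By Proposition \ref{chain}(2), the group $L(\A)$ is topologically generated by $2gh$ elements. So there are at most $2^{2gh}$ continuous surjections $\phi:L(\A)\to\Z/2$. We have just seen that the sets $\A_\phi:=\{N\in\A:\phi(\overline N)=0\}$ cover $\A$. Since $L(\A_\phi)\subset\ker\phi$, Proposition \ref{chain}(3) gives $h(\A_\phi)\le h-1$. Hence
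\[
|\A|\le2^{2gh}\cdot2^{2g(h-1)^2}\le2^{2gh^2},
\]
which proves \eqref{count}.

Finally, Proposition \ref{chain}(1) with $c=2g$ gives $h(\A_\rho)\le D_g:=\log_{3/2}\big(m(18g)^n\big)$. We conclude that
\[
|\SFib(M)|\le\sum_{2\le g\le m/2+1}2^{\,4g^2m+2gD_g^2}.
\]
The right side is at most $2^{Cm^3}$ for a constant $C$ that depends only on $n$.
\end{proof}

For Corollary \ref{six} we also need to count fiberings over surfaces. For completeness we include the standard argument with limit groups; compare \cite{Delzant}.

\begin{proof}[Proof of Corollary \ref{six}]
We may assume that $F$ and $B$ have positive dimension. Their Euler characteristics are nonzero, so their dimensions are even and one of them is a surface.

Suppose that $F$ is a surface. It has trivial normal bundle in $M$, so it is orientable. Thus either $F$ is a sphere and $N=1$, or $N\in\SFib(M)$ and Theorem \ref{main1} applies.

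Suppose that $B$ is a surface. If $\chi(B)>0$, then $N$ has index at most $2$, and $G$ has finitely many such subgroups. Assume that infinitely many fiber groups $N_1,N_2,\dots$ occur with $\chi(B)<0$. After passing to a subsequence, they all lie in one subgroup $G'$ of index at most $2$, and each $G'/N_t$ is an orientable surface group of genus at least $2$. We may also assume that each element of $G'$ lies either in finitely many $N_t$ or in all but finitely many. Let $N_\infty$ be the set of elements of the second kind.

Then $\Lambda:=G'/N_\infty$ is a limit of orientable surface groups in the space of marked groups. So it is a limit group \cite{CG}, and hence it is finitely presented \cite{Sela}. It follows that $N_\infty\subset N_t$ for large $t$. Thus $\Lambda$ is nonabelian, and $N_t/N_\infty$ is a finitely generated normal subgroup of infinite index in $\Lambda$. Bridson--Howie \cite{BH} proved that such a subgroup of a nonabelian limit group is trivial. So $N_t=N_\infty$ for all large $t$, a contradiction.
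\end{proof}

\section{The fiberings of good aspherical manifolds}

Two difficulties arise when the fiber is arbitrary. The value of $\chi(F)$ no longer bounds the complexity of $F$, and there is no analogue of Theorem \ref{paris}. The first is handled by Proposition \ref{bounded} below. For the second, we show that the groups $L(\A)$ satisfy Poincar\'e duality.

We begin with some standard facts. Suppose that a spectral sequence has $E_2^{p,q}=X^p\otimes Y^q$, where $X$ and $Y$ are nonzero graded vector spaces concentrated in finitely many nonnegative degrees. Then the tensor product of their top nonzero degrees survives to $E_\infty$. We call this the \emph{corner argument}.

For a profinite group $P$, we write $\cd P$ for its cohomological dimension at the prime $2$. It does not increase on passing to closed subgroups, and it vanishes exactly when $P$ has odd order. If $\cd P=d<\infty$, then some open subgroup $P'$ has $H^d(P')\neq0$; see \cite[I.3 and I.4]{Serre}. We also use the following theorem; see \cite[Theorem 2.5.3]{NSW}. A star denotes the dual vector space.

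\begin{thm}[Tate's spectral sequence]\label{tate}
Let $P$ be a profinite group with $\cd P\le n$. Define discrete $P$-modules
\[
D_q:=\varinjlim_O H^q(O)^*,
\]
where $O$ runs over the open normal subgroups and the maps are dual to corestriction. Then there is a spectral sequence
\[
E_2^{p,r}=H^p(P;D_{n-r})\Rightarrow H^{n-p-r}(P)^*.
\]
\end{thm}

Our first proposition makes the chain condition available for all fiberings at once. It uses only that $\chi(M)\ne0$.

\begin{prop}\label{bounded}
There is a constant $c$, depending only on $n$ and $m$, such that every fibering of $M$ is $c$-bounded.
\end{prop}
\begin{proof}
Let $V$ be a local system on $M$. The local systems $H_q(F;V)$ on $B$ have finite monodromy. So they become trivial on a connected cover $B'\to B$ of some finite degree $e$. Let $M'\to B'$ be the pullback, and put
\[
a_p:=\dim H_p(B'),\qquad f_q:=\dim H_q(F;V),\qquad a:=\max_p a_p,\qquad f:=\max_q f_q.
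\]
We may assume that $f>0$. The Serre spectral sequence for $H_*(M';V)$ has $\dim E^2_{p,q}=a_pf_q$. Moreover
\begin{equation}\label{two}
(n+1)a\ge|\chi(B')|\ge e,\qquad \dim H_*(M';V)\le em\rk V.
\end{equation}

Put $\tau_0:=1/(4n)$ and $\tau_{i+1}:=\tau_i^3$. There are $2n+3$ disjoint intervals $[\tau_{i+1},\tau_i)$ with $0\le i\le2n+2$. One of them contains none of the $2n+2$ numbers $a_p/a$ and $f_q/f$ with $0\le p,q\le n$. Fix such an $i$. Let $p$ be least with $a_p\ge\tau_ia$, and let $q$ be least with $f_q\ge\tau_if$.

Every term in a column to the left of $p$, or in a row below $q$, has dimension less than $\tau_i^3af$. The differentials leaving position $(p,q)$ land in such columns, and those entering it come from such rows. At most $n$ of each kind can be nonzero. Hence
\[
\dim E^\infty_{p,q}\ge(\tau_i^2-2n\tau_i^3)\,af\ge\tfrac12\tau_{2n+2}^2\,af.
\]
Combining this with \eqref{two}, we obtain $f\le2(n+1)\,\tau_{2n+2}^{-2}\,m\rk V$.
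\end{proof}

Let $Y$ be a closed connected manifold, and let $\pi_1(Y)\to P$ be a homomorphism with dense image to a profinite group. Each open subgroup $O\le P$ determines a connected finite cover $Y_O$. We say that $P$ \emph{models} $Y$ if
\[
\varinjlim_O H^q(Y_O)=0\qquad\text{for all }q>0.
\]
The same vanishing then holds with coefficients in any finite $2$-primary module. So the direct limit of the Cartan--Leray spectral sequences gives natural isomorphisms
\begin{equation}\label{compare}
H^*(O;A)\cong H^*(Y_O;A)
\end{equation}
for every open $O\le P$ and every finite $2$-primary discrete $O$-module $A$. In particular $\cd P\le\dim Y$.

From now on, $M$ is aspherical and $G$ is residually finite and good. Thus $\widehat G$ models $M$, and we regard $G$ as a subgroup of $\widehat G$.

\begin{lem}\label{models}
For every fibering $F\to M\to B$ with fiber group $N$, the group $\overline N$ models $F$ and the group $\widehat G/\overline N$ models $B$.
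\end{lem}
\begin{proof}
Each open normal subgroup $U$ of $\widehat G$ gives a fibering $F_U\to M_U\to B_U$. Here $F_U$ corresponds to $\overline N\cap U$, and $B_U$ corresponds to $U\overline N/\overline N$. The covers $B_U$ are cofinal among all finite covers of $B$. Hence each local system $H^q(F_U)$ becomes trivial on $B_{U'}$ for some smaller $U'$. The direct limit of the Serre spectral sequences therefore takes the form
\[
\varinjlim H^p(B_U)\otimes\varinjlim H^q(F_U)\Rightarrow\varinjlim H^{p+q}(M_U).
\]
The right side vanishes in positive degrees. By the corner argument, so do both factors on the left.
\end{proof}

The next lemma adapts the fixed point argument of Gottlieb \cite{Gottlieb}. A profinite version of Gottlieb's theorem on centers is due to Nakamura \cite{Nakamura}.

\begin{lem}\label{lefschetz}
Let $N\in\Fib(M)$.
\begin{enumerate}
\item[(1)] The group $\widehat G/\overline N$ has no nontrivial closed normal subgroup of odd order.
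\item[(2)] We have $G\cap\overline N=N$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a self-map of a closed manifold $Y$ acts trivially on $H^*(Y;\Z/2^k)$ for all $k$. Then it acts trivially on $2$-adic cohomology, so its Lefschetz number is $\chi(Y)$. If $\chi(Y)\neq0$, it has a fixed point. We apply this to finite covers of $B$ and of $F$.

(1) Let $A$ be a closed normal subgroup of odd order, and let $O$ be any open normal subgroup of $\widehat G/\overline N$. Inflation is an isomorphism
\[
H^*\big(O/(O\cap A);\Z/2^k\big)\cong H^*(O;\Z/2^k).
\]
Since $[A,O]\subset O\cap A$, the group $A$ acts trivially on this cohomology. By Lemma \ref{models} and \eqref{compare}, each $\alpha\in A$ gives a deck transformation of $B_O$ that acts trivially on $H^*(B_O;\Z/2^k)$ for all $k$. This deck transformation has a fixed point, so $\alpha\in O$. As $O$ was arbitrary, $A=1$.

(2) Let $x\in G\cap\overline N$. Transport along the loop $x$ gives a based self-map of $F$ that induces conjugation by $x$ on the quotient $N$ of $\pi_1(F)$. Let $\widetilde F$ be the regular cover of $F$ with deck group $N$. The self-map lifts to a map $\psi:\widetilde F\to\widetilde F$ satisfying
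\[
\psi(\gamma y)=x\gamma x^{-1}\psi(y)\qquad\text{for }\gamma\in N,\ y\in\widetilde F.
\]
Choose a compact set $K\subset\widetilde F$ with $NK=\widetilde F$. By proper discontinuity, the set
\[
S:=\{s\in N:\psi(y)=sy\text{ for some }y\in K\}
\]
is finite.

Let $U$ be an open normal subgroup of $\widehat G$, and choose $b\in N\cap xU$. The map $b^{-1}\psi$ descends to a self-map of $F_U=(N\cap U)\backslash\widetilde F$. Under \eqref{compare}, its action on $H^*(F_U;\Z/2^k)$ corresponds to conjugation by $b^{-1}x$ on $H^*(\overline N\cap U;\Z/2^k)$. This action is trivial because $b^{-1}x\in\overline N\cap U$. So the self-map has a fixed point. That is,
\[
b^{-1}\psi(\gamma y)=v\gamma y\qquad\text{for some }y\in K,\ \gamma\in N,\ v\in N\cap U.
\]
It follows that $s:=x\gamma^{-1}x^{-1}bv\gamma$ belongs to $S$. Modulo $U$ we have $b\equiv x$ and $v\equiv1$, so $s\equiv x$. Thus $x\in SU$ for every $U$. Since $S$ is finite, $x\in S\subset N$.
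\end{proof}

\begin{prop}\label{duality}
Let $\A\subset\Fib(M)$, let $L:=L(\A)$, and let $d:=\cd L$. For every open subgroup $L'\le L$, the group $H^*(L')$ is finite and $H^d(L')\cong\F$.
\end{prop}
\begin{proof}
We have $d\le\cd\widehat G\le n$. Let $D_q$ be the modules of Theorem \ref{tate} for $L$. They are also the corresponding modules for each open subgroup of $L$.

We first show that $L$ acts trivially on every $D_q$. It suffices to show this for $\overline N$, where $N\in\A$. Let $F$ be the fiber, and let $f:=\dim F$. For $O$ open and normal in $L$, Shapiro's lemma gives $H^*(O)=H^*(L;\F[L/O])$. Under this identification, the action of $L$ comes from right translation on $\F[L/O]$, and corestriction comes from the projections $\F[L/O']\to\F[L/O]$. Both are compatible with the Hochschild--Serre spectral sequence
\[
H^i\big(L/\overline N;H^j(\overline N;\F[L/O])\big)\Rightarrow H^{i+j}(O).
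\]
By \eqref{compare} and Poincar\'e duality on $F$,
\[
H^j(\overline N;\F[L/O])\cong H_{f-j}(F;\F[L/O]).
\]
The right side is a finite direct sum of copies of $H_{f-j}(F_{\overline N\cap O})$. For $j\neq f$, the transition map from $O'$ to $O$ is therefore zero once $O'$ is small enough, because $\overline N$ models $F$. For $j=f$ the right side is $\F[L/\overline NO]$, on which right translation by $\overline N$ is trivial. Now dualize the spectral sequence and take the direct limit over $O$. Only the row $j=f$ remains, so
\[
D_q\cong\varinjlim_O H^{q-f}\big(L/\overline N;\F[L/\overline NO]\big)^*.
\]
Hence $\overline N$ acts trivially on $D_q$.

For an open subgroup $L'$, Tate's spectral sequence now reads
\[
H^p(L')\otimes D_{n-r}\Rightarrow H^{n-p-r}(L')^*.
\]
The abutment is nonzero, so there is a least $q_0$ with $D_{q_0}\ne0$. Choose $L'$ with $H^d(L')\neq0$. By the corner argument $H^{q_0-d}(L')\neq0$, so $q_0\ge d$. Since $D_q=0$ for $q>d$, the only nonzero module is $D_d$. Thus, for every open $L'$ and every $p$,
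\[
H^p(L')\otimes D_d\cong H^{d-p}(L')^*.
\]
Taking $p=d$ shows that $D_d$ and $H^d(L')$ are one-dimensional. Consequently $H^p(L')\cong H^{d-p}(L')^*$. All cohomology groups of $L'$ are countable, because $\widehat G$ is second countable. The dual of an infinite-dimensional space is uncountable, so they are all finite.
\end{proof}

The proof of Theorem \ref{main2} combines this duality with the chain condition.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\Fib(M)$ is infinite, and choose a nonprincipal ultrafilter $\omega$ on it. We say that a statement holds for \emph{almost all} $N$ if it holds on a set belonging to $\omega$. By Propositions \ref{bounded} and \ref{chain}, every subset of $\Fib(M)$ has finite height. Choose $\A\in\omega$ of least height, and put $L:=L(\A)$. By Proposition \ref{chain}(3), every $\A'\subset\A$ with $\A'\in\omega$ satisfies $L(\A')=L$. Therefore:
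\begin{equation}\label{star}
\text{a closed subgroup of $\widehat G$ that contains almost all $N$ contains $L$.}
\end{equation}
For $N\in\A$, put $A_N:=L/\overline N$. This is a closed normal subgroup of $\widehat G/\overline N$, so $\cd A_N\le n$ by Lemma \ref{models}. We will prove that $A_N=1$ for almost all $N$.

\begin{itemize}
\item Step 1: For each finite $\F[\widehat G]$-module $V$, the group $A_N$ acts trivially on $H^*(\overline N;V)$ for almost all $N$.

By \eqref{compare} and Proposition \ref{bounded}, the dimension of $H^*(\overline N;V)\cong H_*(F;V^*)^*$ is bounded independently of $N$. So the kernel of the action of $\widehat G$ on this space is an open subgroup of bounded index. Since $\widehat G$ is topologically finitely generated, this kernel is one and the same subgroup for almost all $N$. The kernel always contains $\overline N$, so it contains $L$ by \eqref{star}.

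\item Step 2: For almost all $N$, we have $H^p(A_N)=0$ for all $p>0$.

For $U$ open and normal in $\widehat G$, let $V_U$ be the module of functions $\widehat G/U\to\F$. By Step 1, for almost all $N$ the Hochschild--Serre spectral sequence has the form
\[
H^p(A_N)\otimes H^q(\overline N;V_U)\Rightarrow H^{p+q}(L;V_U).
\]
It is concentrated in the square $0\le p,q\le n$. Take its ultraproduct over $N$, which is an exact operation. The second tensor factor has bounded dimension, so the ultraproduct commutes with the tensor product. The abutment is a finite sum of copies of $H^*(L\cap U)$. It is finite by Proposition \ref{duality}, so it equals its own ultrapower.

The resulting spectral sequences form a direct system as $U$ shrinks. Their limit is
\[
X^p\otimes Y^q\Rightarrow\varinjlim_U H^{p+q}(L;V_U),
\]
where
\[
X^p:=\prod\nolimits_\omega H^p(A_N),\qquad Y^q:=\varinjlim_U\prod\nolimits_\omega H^q(\overline N;V_U).
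\]
The abutment vanishes in positive degrees, since a class of positive degree on a profinite group dies on a small enough open subgroup. Also $Y^0\neq0$, because it contains the constant functions. The corner argument gives $X^p=0$ for $p>0$, which is the assertion.

\item Step 3: For almost all $N$, the group $A_N$ has odd order.

By Steps 1 and 2, for almost all $N$ we have $H^*(L)\cong H^*(\overline N)\cong H^*(F)$, where $F$ is the fiber. Comparing top degrees and using Proposition \ref{duality}, we get $\cd L=f$, where $f:=\dim F$.

Let $a:=\cd A_N$. Choose an open subgroup $A'\le A_N$ with $H^a(A')\neq0$, and let $L'$ be its preimage in $L$. Since $H^f(\overline N)\cong\F$, the top right term of the Hochschild--Serre spectral sequence of $L'$ is
\[
H^a\big(A';H^f(\overline N)\big)\cong H^a(A')\neq0.
\]
It survives, so $a+f\le\cd L=f$. Hence $a=0$, and $A_N$ has odd order.
\end{itemize}

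By Lemma \ref{lefschetz}(1), it follows that $\overline N=L$ for almost all $N$. Lemma \ref{lefschetz}(2) then gives $N=G\cap L$ for almost all $N$. This is impossible, because $\omega$ is nonprincipal.
\end{proof}

\end{document}
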